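\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mad}{\mathrm{mad}}

\title{\Large\bf Decomposing digraphs into branchings of linear depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The depth of a branching is the length of its longest directed path. By a theorem of Frank, a digraph $D$ splits into $k+1$ branchings exactly when its maximum in-degree $\Delta^-(D)$ and its fractional arboricity $\gamma(D)$ are both at most $k+1$. While looking for a directed form of the Strong Nine Dragon Tree Conjecture, Gao and Yang found oriented trees in which all $k+1$ branchings must be arbitrarily deep.

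We prove that if $\Delta^-(D)\le k$ and $\gamma(D)\le k+1$, then $D$ decomposes into $k+1$ branchings, each of depth $O(k)$. Consequently, every graph of arboricity $k$ decomposes into $k+1$ forests of diameter $O(k)$. This gives the bounded diameter arboricity conjecture of Merker and Postle with a linear bound, and the order is best possible even for simple bipartite graphs.

For pseudo-branchings we obtain the exact bound, with no slack in the in-degrees. Every digraph with $\Delta^-(D)\le m$ decomposes into $m$ pseudo-branchings in which each directed path contains at most $2m-1$ vertices whose in-degree in $D$ is less than $m$.
\end{abstract}

\section{Introduction}

All graphs and digraphs are finite and loopless, and parallel edges and arcs are allowed. A \emph{decomposition} is a partition of the edges or arcs into spanning subgraphs. The \emph{fractional arboricity} and the \emph{maximum average degree} of a graph $G$ are
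\[
\gamma(G)=\max_{H\subseteq G,\ |V(H)|>1}\frac{|E(H)|}{|V(H)|-1},
\qquad
\mad(G)=\max_{\emptyset\ne H\subseteq G}\frac{2|E(H)|}{|V(H)|}.
\]
For a digraph, both refer to the underlying graph. Nash-Williams \cite{NW} showed that the \emph{arboricity} of $G$, the least number of forests in a decomposition, equals $\lceil\gamma(G)\rceil$.

When more than $\gamma(G)$ forests are available, one can hope to make their components small. Montassier, Ossona de Mendez, Raspaud and Zhu \cite{MORZ} made two conjectures of this kind for graphs with $\gamma(G)\le k+\frac{d}{k+d+1}$. The Nine Dragon Tree (NDT) Conjecture, proved by Jiang and Yang \cite{JY}, asks for $k+1$ forests of which one has maximum degree at most $d$. The Strong NDT Conjecture asks that this forest have at most $d$ edges in each component. Mies and Moore proved it for $d\le 2(k+1)$ \cite{MM1}, and proved an approximate version in general \cite{MM2}.

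These statements restrict a single forest. A large star shows that the component sizes cannot be bounded in all forests at once. Merker and Postle proposed bounding the diameters instead. The \emph{diameter of a forest} is the largest diameter of one of its components.

\begin{conjecture}[\cite{MP}]\label{conj:MP}
For every positive integer $k$ there is an integer $d$ such that every graph of arboricity at most $k$ decomposes into $k+1$ forests of diameter at most $d$.
\end{conjecture}

Working with simple graphs, they proved this for $k\le 3$ with $d=18$. Harris, Su and Vu \cite{HSV} showed that an $n$-vertex graph of arboricity $k$ decomposes into $k+\lceil\epsilon k\rceil$ forests of diameter $O(\epsilon^{-1}\log n)$. They reached the optimal order $O(\epsilon^{-1})$ when $k=\Omega(\min\{\epsilon^{-1}\log n,\ \epsilon^{-2}\log\Delta\})$, where $\Delta$ is the maximum degree.

We determine the order of the best diameter, and we do so for digraphs, where the direction of every edge is prescribed. An \emph{arborescence} is a tree oriented away from one vertex, its \emph{root}. A \emph{branching} $B$ of a digraph is a spanning subdigraph whose components are arborescences, and $R(B)$ is the set of their roots. The \emph{depth} of $B$ is the largest number of arcs in a directed path of $B$. We write $d^-_D(v)$ for the in-degree of $v$ and $\Delta^-(D)$ for the maximum in-degree.

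\begin{theorem}[Frank \cite{Frank}]\label{thm:Frank}
For a positive integer $m$, a digraph $D$ has a decomposition into $m$ branchings exactly when $\Delta^-(D)\le m$ and $\gamma(D)\le m$.
\end{theorem}

Gao and Yang \cite{GY} studied NDT-type refinements of Theorem~\ref{thm:Frank} that bound the out-degrees in one branching. For a directed form of the Strong NDT Conjecture they met an obstacle. If the complete $(k+1)$-ary tree of height $n$ is oriented towards its root and decomposed into $k+1$ branchings, then every branching has depth $n$. They left open what further hypothesis would keep the arborescences small.

The long paths in this example run through vertices whose in-degree equals the number of branchings. Our main theorem shows that, in the absence of such vertices, all the branchings can be made shallow simultaneously.

\begin{theorem}\label{thm:main}
For a positive integer $m$, if $D$ is a digraph with $\Delta^-(D)\le m-1$ and $\gamma(D)\le m$, then $D$ decomposes into branchings $B_1,\ldots,B_m$ such that every directed path $P$ of every $B_i$ satisfies
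\[
\sum_{v\in V(P)}\bigl(m-d_D^-(v)\bigr)\le 120m .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $m>k$ be positive integers.
\begin{itemize}
\item[(i)] Every digraph $D$ with $\Delta^-(D)\le k$ and $\gamma(D)\le m$ decomposes into $m$ branchings of depth less than $120m/(m-k)$.
\item[(ii)] Every graph $G$ with $\mad(G)\le 2k$ and $\gamma(G)\le m$ decomposes into $m$ forests of diameter less than $240m/(m-k)$.
\end{itemize}
\end{corollary}

Both are proved in Section~\ref{sec:branching}. A graph of arboricity at most $k$ has $\mad(G)\le 2k$, so Conjecture~\ref{conj:MP} holds with the linear bound $d=240(k+1)$. For $0<\epsilon\le 1$ we also get $k+\lceil\epsilon k\rceil$ forests of diameter $O(\epsilon^{-1})$, with no condition on $n$ or $\Delta$. The hypothesis $\gamma\le m$ is needed for any decomposition to exist. For digraphs without parallel arcs it follows from $\Delta^-(D)\le k$ (see \cite{AHHT}).

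A \emph{pseudo-branching} is a spanning subdigraph of maximum in-degree at most one. Grout and Moore \cite{GM} proved the pseudo-forest form of the Strong NDT Conjecture, and Gao and Yang noted that their example obstructs a directed form of that theorem too. In Section~\ref{sec:pseudo} we prove an exact bound for pseudo-branchings. It allows vertices of in-degree $m$, and shows that they are the only cause of long paths.

\begin{theorem}\label{thm:pseudo}
For a positive integer $m$, if $D$ is a digraph with $\Delta^-(D)\le m$ and $N=\{v: d^-_D(v)<m\}$, then $D$ decomposes into pseudo-branchings $C_1,\ldots,C_m$ such that every directed path of every $C_i$ contains at most $2m-1$ vertices of $N$. If every directed cycle of $D$ contains at least $m$ vertices of $N$, then $C_1,\ldots,C_m$ can be taken to be branchings.
\end{theorem}

In particular, a digraph with $\Delta^-(D)\le k$ and no directed cycle of length at most $k$ decomposes into $k+1$ branchings of depth at most $2k$. The next theorem, proved in Section~\ref{sec:sharp}, shows that $2m-1$ is best possible and that the bounds of Corollary~\ref{cor:main} are optimal up to an absolute constant factor.

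\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] For $m\ge2$, there is a digraph $D$ with $\Delta^-(D)=m-1$, $\gamma(D)<m$ and no directed cycle shorter than $2m-1$, such that in every decomposition of $D$ into $m$ pseudo-branchings, one of them has a directed path on $2m-1$ vertices.
\item[(ii)] For $m>k\ge1$, there is a simple bipartite graph $G$ of arboricity at most $k$, such that in every decomposition of $G$ into $m$ forests, some component has radius at least $k/(m-k)$.
\end{itemize}
\end{theorem}

Thus the least $d$ in Conjecture~\ref{conj:MP} lies between $2k-1$ and $240(k+1)$. We have not optimized the constant $120$. We do not know whether Theorem~\ref{thm:main} remains true when vertices of in-degree $m$ are allowed.

Besides Theorem~\ref{thm:Frank}, the proofs of Theorems~\ref{thm:main} and~\ref{thm:pseudo} quote only the following result.

\begin{theorem}[Chv\'atal and Lov\'asz \cite{CL}]\label{thm:CL}
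Every digraph has an independent set $Q$ such that each vertex can be reached from $Q$ by a directed path with at most two arcs.
\end{theorem}

We end this section with some notation. Let $H$ be a digraph and $X\subseteq V(H)$. We write $A_H[X]$ for the arc set of the induced subdigraph $H[X]$, and $d^-_H(X)$ for the number of arcs entering $X$. For a function $g$ on $V(H)$, put $g(X)=\sum_{v\in X}g(v)$, and $g(P)=g(V(P))$ for a path $P$. A nonempty set $X$ is \emph{strong} in $H$ if $H[X]$ is strongly connected. It is \emph{unilateral} in $H$ if, of any two of its vertices, one can reach the other in $H[X]$. If $uv$ is an arc of a branching $B$, then $u$ is the \emph{$B$-parent} of $v$. The \emph{root path} of $v$ is the directed path of $B$ from $R(B)$ to $v$. For a partition $\mathcal P$ of $V(H)$, the digraph $H/\mathcal P$ is obtained by contracting each part to a vertex and deleting the loops.

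\section{The depth bound for branchings}\label{sec:branching}

In this section we prove Theorem~\ref{thm:main} by removing one branching at a time. Each root of a removed branching uses one unit of slack in the in-degree, so we begin with roots that are far apart. The branching cannot always follow shortest paths from them, because the remaining arcs must still satisfy Theorem~\ref{thm:Frank}. We cut its detours by adding further roots. Each added root lies in a set that can afterwards be contracted, and the drop in the number of vertices pays for it.

Let $j$ be a positive integer and let $H$ be a digraph with $\Delta^-(H)\le j$. The \emph{deficiency} of a vertex is $p(v)=j-d^-_H(v)$. For $X\subseteq V(H)$, put
\begin{equation}\label{eq:f}
f(X)=j|X|-|A_H[X]|=d^-_H(X)+p(X).
\end{equation}
We call $H$ \emph{$j$-sparse} if $\Delta^-(H)\le j$ and $f(X)\ge j$ for every nonempty $X$. This is the condition of Theorem~\ref{thm:Frank}. A set $X$ is then \emph{tight} if $f(X)=j$. Singletons are tight. Since $f$ is submodular, two intersecting tight sets have a tight union.

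\begin{observation}\label{obs:tight}
If $Z$ is tight in a $j$-sparse digraph $H$, then $H[Z]$ decomposes into $j$ spanning arborescences. Each $v\in Z$ is the root of exactly $j-d^-_{H[Z]}(v)\ge p(v)$ of them.
\end{observation}

Indeed, $H[Z]$ decomposes into $j$ branchings by Theorem~\ref{thm:Frank}, and it has $j(|Z|-1)$ arcs.

\begin{lemma}\label{lem:contract}
Let $H$ be $j$-sparse and let $\mathcal P$ be a partition of $V(H)$ into tight sets. Then $H/\mathcal P$ is $j$-sparse, and its vertex $Z$ has deficiency $p(Z)$. Every decomposition of $H/\mathcal P$ into branchings $B'_1,\ldots,B'_j$ extends to a decomposition of $H$ into branchings $B_1,\ldots,B_j$ such that the parts met by any directed path of $B_i$ form a directed path of $B'_i$.
\end{lemma}

\begin{proof}
For $Z\in\mathcal P$ we have $j-d^-_H(Z)=p(Z)$, so the first assertion follows from \eqref{eq:f}.

Decompose each $H[Z]$ as in Observation~\ref{obs:tight}. The arcs entering $Z$ belong to distinct branchings $B'_i$, and at most $j-d^-_{H[Z]}(v)$ of them have head $v$. So we can assign one arborescence of $H[Z]$ to each index $i$ in such a way that, if $B'_i$ enters $Z$ at $v$, its arborescence has root $v$. Adding these arborescences to $B'_i$, for all $Z$, gives a branching $B_i$. A directed path of $B_i$ never returns to a part it has left, because $B'_i$ is acyclic.
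\end{proof}

The next lemma will let us give a branching a new root inside a set $Z$, without changing the number of its arcs inside $Z$.

\begin{lemma}\label{lem:exchange}
Let $B$ be a branching of $H$, and let $T$ be a spanning arborescence of $H[Z]$ that is arc-disjoint from $B$. Suppose the root $x$ of $T$ has a $B$-parent in $Z$. Then there are a set $S\subseteq Z$ and a vertex $z\in S$ such that
\begin{itemize}
\item[(a)] $S$ contains $x$ and the $T$-parent of every vertex of $S-x$;
\item[(b)] every vertex of $S-z$ has a $B$-parent in $Z$;
\item[(c)] the arcs of $B$ with heads in $S-z$ and the arcs of $T$ with heads in $Z\setminus S$ form a spanning arborescence $T'$ of $H[Z]$ with root $z$;
\item[(d)] $z$ has no $B$-parent in $Z$, and in particular $z\ne x$.
\end{itemize}
\end{lemma}

\begin{proof}
Properties (a)--(c) hold for $S=\{x\}$ and $z=x$. Take a pair $(S,z)$ satisfying (a)--(c) with $|S|$ maximum, and suppose that (d) fails. Adding to $T'$ the arc of $B$ with head $z$ creates a unique directed cycle, which passes through $z$. Every arc of this cycle with head in $S$ belongs to $B$, so the cycle is not contained in $S$. Hence it has an arc from $S$ to some $z'\in Z\setminus S$, and this arc belongs to $T$. Deleting it leaves a spanning arborescence of $H[Z]$ with root $z'$. Thus $(S+z',z')$ satisfies (a)--(c), a contradiction.
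\end{proof}

Suppose now that $H$ is $j$-sparse with $j\ge2$. A branching $B$ is \emph{removable} if $M=H-A(B)$ is $(j-1)$-sparse. Deficiency and tightness in $M$ always refer to $j-1$. Thus the deficiency $q$ in $M$ satisfies
\[
q(X)=p(X)-|X\cap R(B)|.
\]
A \emph{cluster} of $B$ is a maximal set that is tight in $M$ and strong in $H$. Singletons have both properties, and both are preserved under unions of intersecting sets. So the clusters partition $V(H)$.

A vertex is an \emph{entry} of $B$ if it has a $B$-parent outside its cluster. It is \emph{inner} if its whole root path lies in its cluster. Roots are inner, and entries are not.

The following lemma adds distance labels to Lov\'asz's proof \cite{Lovasz} of Edmonds' theorem on disjoint arborescences.

\begin{lemma}\label{lem:grow}
Let $H$ be $j$-sparse with $j\ge2$, and let $Q$ be a set of vertices of positive deficiency. Suppose that $f(X)-|X\cap Q|\ge j-1$ for every nonempty $X$, and that every vertex is the end of a directed path $P$ from $Q$ with $p(P)\le\lambda$. Then there is a removable branching $B$ with $R(B)=Q$ such that the values of $p$ at the entries on any directed path of $B$ sum to at most $\lambda$.
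\end{lemma}

\begin{proof}
Give each arc $uv$ the length $p(v)$, and let $\delta(v)\le\lambda$ be the distance from $Q$ to $v$. We grow a branching $B$ with root set $Q$ on a set $S$, together with labels $t(v)$ for $v\in S$. Initially $S=Q$ and all labels are $0$. Put
\[
g(X)=d^-_{H-A(B)}(X)+p(X)-|X\cap Q|.
\]
We maintain two properties:
\begin{itemize}
\item[(a)] $g(X)\ge j-1$ for every nonempty $X$;
\item[(b)] $t(v)\le\delta(v)$ and $t(v)\le\delta(y)$ for all $v\in S$ and $y\notin S$.
\end{itemize}
Call $X$ \emph{critical} if $g(X)=j-1$. By submodularity, a nonempty intersection of two critical sets is critical. Adding an arc that enters no critical set preserves (a), and critical sets stay critical.

Suppose $S\ne V(H)$. Take a shortest path from $Q$ to $V(H)\setminus S$, and let $uy$ be its first arc leaving $S$. Then $y$ minimizes $\delta$ outside $S$, and $\delta(y)=\delta(u)+p(y)$.

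\smallskip
\noindent{\bf Case 1.} The arc $uy$ enters no critical set.

Add $uy$ to $B$ and $y$ to $S$, and set $t(y)=t(u)+p(y)\le\delta(y)$. Both properties are preserved.

\smallskip
\noindent{\bf Case 2.} The arc $uy$ enters a critical set $X$.

Let $X_0$ be a strong component of $(H-A(B))[X]$ that is entered from no other component. Then $g(X_0)\le g(X)$. If $y\notin X_0$, the arc $uy$ makes this inequality strict, contrary to (a). So $X_0$ is critical, is strong in $H$, and contains $y$.

Choose a minimal critical set $X_1\subseteq X_0$ with $X_1\not\subseteq S$. Since
\[
g(X_1\setminus S)=f(X_1\setminus S)\ge j>g(X_1),
\]
there is an arc $u'y'$ from $X_1\cap S$ to $X_1\setminus S$. If it entered a critical set $Y$, then $X_1\cap Y$ would contradict the minimality of $X_1$. Add $u'y'$ to $B$ and $y'$ to $S$, and set $t(y')=t(u')$. Again both properties are preserved.

\smallskip
When $S=V(H)$, the digraph $M=H-A(B)$ has $\Delta^-(M)\le j-1$, and $g(X)=d^-_M(X)+q(X)$. Hence $B$ is removable and the critical sets are tight in $M$. Each set $X_0$ from Case 2 therefore lies in a cluster, so every entry was added in Case 1. It follows that the values of $p$ at the entries on the root path of $v$ sum to at most $t(v)\le\lambda$.
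\end{proof}

Fix $m$, and let $1\le j\le m$. For a digraph $H$ with a non-negative weight function $w$ on its vertices, call $(H,w)$ \emph{$j$-admissible} if
\begin{itemize}
\item[(A1)] $H$ is $j$-sparse;
\item[(A2)] $p(v)\le w(v)\le 3m$ for every vertex $v$;
\item[(A3)] $w(U)+2|U|\le 3\bigl(p(U)+m-j\bigr)$ for every unilateral set $U$ with $w(U)\le 9m$.
\end{itemize}
In (A3), the term $m-j$ allows for one of the far-apart roots from each branching removed so far. The term $2|U|$ is the reserve that pays for the added roots.

\begin{lemma}\label{lem:weights}
Let $(H,w)$ be $j$-admissible.
\begin{itemize}
\item[(i)] Every directed path $P$ of $H$ has $w(P)\le 6p(P)+6m$.
\item[(ii)] Let a strong set $Z$ be partitioned into strong sets of weight at most $3m$. If no unilateral union $U$ of parts has $3m<w(U)\le 9m$, then $w(Z)\le 3m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Split $P$ greedily into $\ell$ vertex-disjoint subpaths of weight at most $9m$. All but the last have weight greater than $6m$, so $\ell\le 1+w(P)/(6m)$. By (A3),
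\[
w(P)\le 3p(P)+3m\ell\le 3p(P)+3m+\tfrac12 w(P).
\]

(ii) Take a directed walk in $H[Z]$ through all of $Z$, and let $U_i$ be the union of the parts met by its first $i$ vertices. Each $U_i$ is unilateral, and $w(U_1)\le 3m$. If $w(U_i)\le 3m$, then $w(U_{i+1})\le 6m$, and so $w(U_{i+1})\le 3m$ by hypothesis. The last of these sets is $Z$.
\end{proof}

\begin{proposition}\label{prop:main}
If $(H,w)$ is $j$-admissible, then $H$ decomposes into $j$ branchings in which every directed path $P$ has $w(P)\le 120m$.
\end{proposition}

\begin{proof}
We use induction on $j+|V(H)|$. If $j=1$, then $H$ is a branching and each of its directed paths has $p(P)\le1$, so Lemma~\ref{lem:weights}(i) applies. Let $j\ge2$.

Suppose that $H$ has a strong tight set $Z$ with $|Z|\ge2$. Then $p(Z)\le j$. By (A3), every unilateral $U\subseteq Z$ of weight at most $9m$ has weight at most $3m$. Lemma~\ref{lem:weights}(ii), with singleton parts, gives $w(Z)\le 3m$. Contract $Z$ to a vertex of weight $w(Z)$. A unilateral set of the new digraph comes from a unilateral set of $H$ with the same weight, the same deficiency and at least as many vertices. So the new pair is $j$-admissible, and we finish by induction and Lemma~\ref{lem:contract}. We may therefore assume that
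\begin{equation}\label{eq:reduced}
\text{every strong tight set of $H$ is a singleton.}
\end{equation}

\begin{claim}\label{claim:Q}
There is a set $Q$ that satisfies the hypotheses of Lemma~\ref{lem:grow} with $\lambda=18m$, and has at most one vertex in each unilateral set of weight at most $9m$.
\end{claim}

\begin{proof}
Let $N=\{v:p(v)>0\}$. Form a digraph on $N$ with an arc from $u$ to $v\ne u$ whenever $H$ has a directed path $P$ from $u$ to $v$ with $p(P)\le 9m$. Let $Q$ be given by Theorem~\ref{thm:CL} for this digraph. (Applying that theorem to a power of a digraph is a known device in the study of generalized kernels.) Since $Q$ is independent and $p\le w$, the assertion about unilateral sets holds.

Every vertex of $N$ is reached from $Q$ by a directed path $P$ with $p(P)\le 18m$. For any vertex $v$, no arc enters the set of vertices that can reach $v$, so this set meets $N$ by (A1). A path from $N$ to $v$ with fewest arcs has $p=0$ after its first vertex. So $v$ too is reached from $Q$ by a directed path $P$ with $p(P)\le18m$.

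Finally, suppose $f(X)-|X\cap Q|\le j-2$ for some nonempty $X$. The inequality persists if we replace $X$ by a strong component of $H[X]$ that is entered from no other component. So we may assume that $X$ is strong. Now $|X\cap Q|\ge2$ by (A1), and $p(X)-|X\cap Q|\le j-2$. Take a directed path $P$ in $H[X]$ joining two vertices of $Q$ and containing no third. Then $p(P)\le j\le 9m$, contrary to the independence of $Q$.
\end{proof}

Fix such a set $Q$. For a branching $B$, define its \emph{surplus} on a set $X$ by
\[
s_B(X)=|X\cap R(B)|-|X\cap Q|.
\]

\begin{claim}\label{claim:pay}
Let $B$ be removable, and let $q$ be the deficiency in $H-A(B)$. Let $\mathcal P$ be a partition of $V(H)$ into strong sets of weight at most $3m$, each contained in a cluster of $B$. Suppose that every $Y\in\mathcal P$ has $2s_B(Y)\le|Y|$, and has $s_B(Y)=0$ if $|Y|\le2$. Then
\begin{equation}\label{eq:pay}
w(U)+2\ell\le 3\bigl(q(U)+m-j+1\bigr)
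\end{equation}
whenever $U$ is a union of $\ell$ parts, is unilateral in $H$, and has $w(U)\le 9m$. Moreover, every cluster of $B$ has weight at most $3m$.
\end{claim}

\begin{proof}
Every $Y\in\mathcal P$ satisfies $3s_B(Y)\le 2(|Y|-1)$. This is clear for $|Y|\le2$, and follows from $s_B(Y)\le\lfloor|Y|/2\rfloor$ for $|Y|\ge3$. Hence $3s_B(U)\le 2|U|-2\ell$. Since $|U\cap Q|\le1$,
\[
3q(U)=3\bigl(p(U)-|U\cap Q|-s_B(U)\bigr)\ge 3p(U)-3-2|U|+2\ell .
\]
Together with (A3), this gives \eqref{eq:pay}.

A cluster $Z$ is a strong union of parts with $q(Z)\le j-1$. For $U\subseteq Z$, the right side of \eqref{eq:pay} is thus at most $3m$. So $w(Z)\le3m$ by Lemma~\ref{lem:weights}(ii).
\end{proof}

Call a removable branching $B$ \emph{good} if
\begin{itemize}
\item[(G1)] the values of $p$ at the entries on any directed path of $B$ sum to at most $18m$;
\item[(G2)] every cluster has weight at most $3m$;
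\item[(G3)] every cluster $Z$ has at least $2s_B(Z)$ inner vertices, and $s_B(Z)=0$ if $|Z|\le2$.
\end{itemize}
The branching given by Lemma~\ref{lem:grow} is good: it satisfies (G1), its surplus is zero on every set, and (G2) follows from Claim~\ref{claim:pay} with singleton parts. Choose a good branching $B$ with as many inner vertices as possible. Let $M=H-A(B)$, with deficiency $q$.

\begin{claim}\label{claim:inner}
Every vertex $x$ with $p(x)>0$ is inner or is an entry.
\end{claim}

\begin{proof}
Suppose that $x$ is neither, and let $Z$ be its cluster. Then $x$ has a $B$-parent in $Z$, and $q(x)=p(x)>0$. If $|Z|=2$, then $H[Z]$ contains $j-1$ arcs of $M$ and an arc of $B$, so $Z$ is tight in $H$, contrary to \eqref{eq:reduced}. Hence $|Z|\ge3$.

By Observation~\ref{obs:tight}, $M[Z]$ decomposes into $j-1$ spanning arborescences, one of which, $T$, has root $x$. Let $S$, $z$ and $T'$ be given by Lemma~\ref{lem:exchange}. The vertex $z$ is a root or an entry of $B$. In the latter case, let $u\notin Z$ be its $B$-parent.

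Obtain $B'$ from $B$ by deleting the arcs with heads in $S$ and adding the arcs of $T[S]$. No arc of $B'$ enters $S$, so $B'$ is a branching, and $R(B')=(R(B)\setminus\{z\})\cup\{x\}$. Put $M'=H-A(B')$. Then $M'$ arises from $M$ by replacing $T$ with $T'$ and, if $z$ is an entry, adding the arc $uz$.

\smallskip
\noindent\emph{The branching $B'$ is removable.}
All its roots have $p>0$, so $\Delta^-(M')\le j-1$. Put $f'(X)=(j-1)|X|-|A_{M'}[X]|$. We must show that $f'(X)\ge j-1$ for every nonempty $X$. If $X\cap Z=\emptyset$, then $M'[X]=M[X]$, and this holds. Suppose that $X$ meets $Z$. Since $M'[Z]$ is a union of $j-1$ arc-disjoint spanning arborescences, $f'(X\cap Z)\ge j-1=f'(Z)$. Submodularity then gives $f'(X)\ge f'(X\cup Z)$, so we may assume $Z\subseteq X$.

For such a set, $|A_{M'}[X]|=|A_M[X]|$ unless $z$ is an entry and $u\in X$, in which case $M'[X]$ has one more arc. So it suffices to show that no tight set $X$ of $M$ contains $Z+u$. Suppose one does, and let $X_0$ be the set of vertices that can reach $Z+u$ in $M[X]$. No arc of $M$ goes from $X\setminus X_0$ to $X_0$, so $X_0$ is tight in $M$ by \eqref{eq:f}. As $q(x)>0$, Observation~\ref{obs:tight} shows that $x$ reaches every vertex of $M[X_0]$. Conversely, every vertex of $H[X_0]$ reaches $x$, because $uz\in A(H)$ and $Z$ is strong in $H$. Thus $X_0$ is strong in $H$, contradicting the maximality of the cluster $Z$.

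\smallskip
\noindent\emph{The branching $B'$ is good and has more inner vertices than $B$.}
Each cluster of $B$ spans equally many arcs in $M$ and in $M'$, so it lies in a cluster of $B'$. Hence every entry of $B'$ is outside $S$ and is an entry of $B$. A directed path of $B'$ consists of a part inside $S$ followed by a directed path of $B$ outside $S$, where either may be empty. This gives (G1).

All vertices of $S$ are inner for $B'$. So is every vertex $v$ that is inner for $B$. Indeed, if the old root path of $v$ avoids $S$, it is unchanged. Otherwise it lies in $Z$, and the new root path is a path of $T[S]$ followed by a final segment of the old one. Since $x$ has become inner, the number of inner vertices has increased.

The surplus is unchanged on every cluster of $B$ other than $Z$. It is also unchanged on $Z$ if $z$ was a root. If $z$ was an entry, the surplus on $Z$ rises by one, and the two vertices $x,z\in Z$ become inner. In all cases, each cluster $Y$ of $B$ contains at least $2s_{B'}(Y)$ inner vertices of $B'$. Moreover $s_{B'}(Y)=0$ if $|Y|\le2$, because $|Z|\ge3$. Summing over the clusters of $B$ within a cluster of $B'$ gives (G3). Claim~\ref{claim:pay}, applied to $B'$ and the partition into clusters of $B$, gives (G2).

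\smallskip
This contradicts the choice of $B$ and proves the claim.
\end{proof}

Consider a root path $P$ of $B$. Its inner vertices form an initial segment inside one cluster, of weight at most $3m$. By Claim~\ref{claim:inner} and (G1), the values of $p$ on the rest of $P$ sum to at most $18m$. Lemma~\ref{lem:weights}(i) now gives
\[
w(P)\le 3m+6\cdot18m+6m<120m .
\]
Every directed path of $B$ lies in a root path, so $B$ satisfies the required bound.

It remains to decompose $M$. Let $\mathcal P$ be the partition into clusters of $B$, and give the vertex $Z$ of $M/\mathcal P$ the weight $w(Z)$. This pair is $(j-1)$-admissible. Indeed, (A1) follows from Lemma~\ref{lem:contract}, and (A2) from $q(Z)\le p(Z)\le w(Z)\le 3m$. Since clusters are strong in $H$, a unilateral set of $M/\mathcal P$ comes from a union of clusters that is unilateral in $H$. So (A3) is inequality \eqref{eq:pay}.

By induction and Lemma~\ref{lem:contract}, $M$ decomposes into $j-1$ branchings whose directed paths have weight at most $120m$. Adding $B$ completes the proof of Proposition~\ref{prop:main}.
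\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $j=m$ and $w(v)=p(v)=m-d^-_D(v)$. Then $D$ is $m$-sparse and $1\le p(v)\le m$ for all $v$. Hence $w(U)+2|U|\le 3p(U)$ for every set $U$. So $(D,w)$ is $m$-admissible, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (i), every term of the sum in Theorem~\ref{thm:main} is at least $m-k$, so each directed path has at most $120m/(m-k)$ vertices. For (ii), Hakimi \cite{Hakimi} proved that a graph with $\mad(G)\le2k$ has an orientation with maximum in-degree at most $k$. Apply (i) to this orientation. The forest underlying a branching has diameter at most twice its depth.
\end{proof}

\section{The depth bound for pseudo-branchings}\label{sec:pseudo}

For pseudo-branchings, only the in-degrees of the remaining digraph need to be controlled. We can therefore follow shortest paths throughout, and no roots have to be added.

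\medskip
\noindent{\bf Theorem~\ref{thm:pseudo}.} {\it For a positive integer $m$, if $D$ is a digraph with $\Delta^-(D)\le m$ and $N=\{v: d^-_D(v)<m\}$, then $D$ decomposes into pseudo-branchings $C_1,\ldots,C_m$ such that every directed path of every $C_i$ contains at most $2m-1$ vertices of $N$. If every directed cycle of $D$ contains at least $m$ vertices of $N$, then $C_1,\ldots,C_m$ can be taken to be branchings.}

\begin{proof}
We use induction on $m$. For $m=1$, take $C_1=D$. A vertex of $N$ has in-degree $0$, so it can only be the first vertex of a directed path, and it lies on no directed cycle. Under the hypothesis on cycles, $D$ is therefore acyclic, and hence a branching.

Let $m\ge2$. Form a digraph on $N$ with an arc from $u$ to $v\ne u$ whenever $D$ has a directed path from $u$ to $v$ containing at most $m$ vertices of $N$. Let $Q$ be given by Theorem~\ref{thm:CL} for this digraph, and let $W$ be the set of vertices reachable from $N$ in $D$. Every vertex of $N$, and hence every vertex of $W$, is reached from $Q$ by a directed path with at most $2m-1$ vertices of $N$.

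Give an arc length $1$ if its head is in $N$, and length $0$ otherwise. Take a shortest-path branching of $D[W]$ with root set $Q$. Each vertex outside $W$ has in-degree $m$, and all its in-neighbours are outside $W$. Add one arc entering each such vertex, and call the result $C_m$. This is a pseudo-branching whose directed paths contain at most $2m-1$ vertices of $N$.

Let $D'=D-A(C_m)$ and $N'=\{v:d^-_{D'}(v)<m-1\}$. Then $\Delta^-(D')\le m-1$ and $N\setminus Q\subseteq N'$. The independence of $Q$ gives the following.

\begin{observation}\label{obs:gap}
A directed path of $D$ that joins two vertices of $Q$ and contains no third has at least $m-1$ internal vertices in $N'$.
\end{observation}

By induction, $D'$ decomposes into pseudo-branchings $C_1,\ldots,C_{m-1}$ whose directed paths contain at most $2m-3$ vertices of $N'$. By Observation~\ref{obs:gap}, such a path has at most two vertices of $Q$. So it has at most $2m-1$ vertices of $N$.

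Finally, suppose that every directed cycle of $D$ contains at least $m$ vertices of $N$. Then no directed cycle lies outside $W$, so $C_m$ is a branching. A directed cycle of $D'$ with at most one vertex in $Q$ contains at least $m-1$ vertices of $N\setminus Q\subseteq N'$. By Observation~\ref{obs:gap}, one with at least two vertices in $Q$ also contains at least $m-1$ vertices of $N'$. So $D'$ satisfies the hypothesis on cycles for $m-1$, and $C_1,\ldots,C_{m-1}$ can be taken to be branchings.
\end{proof}

\section{Sharpness of the depth bounds}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. Harris, Su and Vu \cite{HSV} already showed that diameter $\Omega(\epsilon^{-1})$ can be necessary for $(1+\epsilon)k$ forests. To obtain the bound in (ii) for simple graphs, we imitate a path with $k$-fold edges by a pigeonhole construction, in the spirit of the lower bound for star arboricity of Alon, McDiarmid and Reed \cite{AMR}.

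\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $D$ be a directed cycle of length $2m-1$ with each arc replaced by $m-1$ parallel arcs. Then $\Delta^-(D)=m-1$, $\gamma(D)=m-\frac12$, and every directed cycle has length $2m-1$. Since
\[
|A(D)|=(m-1)(2m-1)>m(2m-3),
\]
one of the $m$ pseudo-branchings has at least $2m-2$ arcs. These arcs have distinct heads, so they contain a directed path through all $2m-1$ vertices.

\smallskip
(ii) Put $n=km+k^{m+1}$. We build $G$ in layers $V_0,\ldots,V_k$, starting with $|V_0|=n$. For $0\le i<k$ and each $k$-element set $S\subseteq V_i$, put $n$ new vertices in $V_{i+1}$ and join each of them to all of $S$. The graph $G$ is simple and bipartite. Giving distinct colours from $\{1,\ldots,k\}$ to the $k$ edges from each vertex to the preceding layer decomposes $G$ into $k$ forests.

Suppose that $G$ decomposes into forests $F_1,\ldots,F_m$ whose components have radius at most $h$, where $h$ is an integer with $h<k/(m-k)$. Then $h\le k-1$. Root each component at a centre. The \emph{type} of a vertex is the vector of its distances from its roots in $F_1,\ldots,F_m$. There are at most $k^m$ types.

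We choose $k$-element sets $S_i\subseteq V_i$ for $0\le i\le h+1$, with all vertices of $S_i$ of the same type $t_i$. The set $S_0$ exists because $n\ge k^{m+1}$. Given $S_i$, its vertices have at most $km$ parents in all the forests together. So at least $k^{m+1}$ of the $n$ vertices added for $S_i$ are not among these parents. Choose $k$ of them with the same type to form $S_{i+1}$.

A vertex of $S_{i+1}$ is then a child of each of the $k$ vertices of $S_i$, necessarily in $k$ different forests. Hence, for each $i\in\{0,\ldots,h\}$, at least $k$ indices $c$ satisfy $t_{i+1}(c)=t_i(c)+1$. No index $c$ does so for all $h+1$ values of $i$, since $t_{h+1}(c)\le h$. Counting the pairs $(i,c)$ gives $k(h+1)\le mh$. Thus $h\ge k/(m-k)$, a contradiction.
\end{proof}

A tree of radius $h$ has diameter at least $2h-1$. So the graph in (ii) requires diameter at least $2\lceil k/(m-k)\rceil-1$, which is $2k-1$ when $m=k+1$. Orienting its edges from $V_i$ to $V_{i+1}$ gives an acyclic bipartite digraph with $\Delta^-\le k$ and $\gamma\le k$ that requires depth at least $\lceil k/(m-k)\rceil$. Since $m/(m-k)\le 2\lceil k/(m-k)\rceil$, both parts of Corollary~\ref{cor:main} are optimal up to a constant factor for all $m>k$.

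\end{document}
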